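\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Sharp conditions for uniform LAN]{Sharp conditions for the uniform LAN property of locally stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a L\'evy process $X_t=\beta t+\gamma Z_t+U_t$ be sampled at high frequency, where $Z$ is attracted in small time to an $\al$-stable law, $0<\al\le2$, and $U$ is a nuisance process of smaller order. We prove the LAN property for $(\beta,\gamma)$, uniformly in $U$ and for every sampling scheme, under an $L_2$-smoothness condition of fractional order $1-\al/2$ on the L\'evy density. For $\al<2$ and densities of stable or tempered stable size, the condition is also necessary. It replaces the differentiability and moment assumptions of Ivanenko, Kulik and Masuda. For any given sampling scheme, local stability alone is shown to be insufficient. In contrast, when the unknown parameters are the drift, the two jump intensities and the index $\al$, the LAN property holds without any smoothness.
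\end{abstract}

\maketitle

\section{Introduction}

Le Cam's local asymptotic normality (LAN) reduces a sequence of experiments to a Gaussian shift, and so identifies the best possible behaviour of estimators and tests; see \cite{LY}. For a L\'evy process observed at high frequency the likelihood is seldom explicit. However, the small-time law is often close to a stable one, and one expects the stable density to determine the limit experiment.

This is well understood when the leading component is exactly stable. The symmetric case was studied by A\"{\i}t-Sahalia and Jacod \cite{AJ07,AJ08} and Masuda \cite{Mas09}. Brouste and Masuda \cite{BM} found the non-diagonal norming needed when the index is unknown as well. More recently, Kawamo and Masuda \cite{KM} treated the skewed stable Ornstein--Uhlenbeck process with unknown $\al\in(1,2)$, and Bayraktar and Cl\'ement \cite{BC} the sum of a Brownian motion and a symmetric stable process. For equations driven by stable or truncated stable noise see \cite{CG,CGN,BDN}. Hellinger estimates for locally stable noise with a differentiable L\'evy density are given in \cite{Cle}.

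The work closest to ours is that of Ivanenko, Kulik and Masuda \cite{IKM}. They consider $X^\theta_t=\beta t+\gamma Z_t+U_t$, where $U$ is a negligible nuisance process and $Z$ is a pure-jump process with L\'evy density $m$. They prove the LAN property for $\theta=(\beta,\gamma)$, uniformly in $U$, under two assumptions:
\begin{itemize}
\item[\textbf{H1.}] $|u|^{1+\al}m(u)\to C_\pm$ as $u\to0\pm$, with known $\al\in(0,2)$ and $C_++C_->0$.
\item[\textbf{H2.}] $m\in C^1(\R\setminus\{0\})$, and $\tau(u)=|um'(u)|/m(u)$ is bounded on some set $\{|u|\le u_0\}$ and satisfies $\int_{|u|>u_0}\tau^{2+\delta}m\,du<\infty$ for some $\delta>0$.
\end{itemize}

Our objective is to determine what this theorem really requires. We replace \textbf{H1} by the whole small-time domain of attraction, including $\al=2$, and \textbf{H2} by a condition that asks for $1-\al/2$ derivatives in place of one (Theorem \ref{thm1}). For $\al<2$ and L\'evy densities of stable or tempered stable size, this condition is necessary and sufficient for LAN under all sampling schemes (Theorem \ref{thm2}). One might hope that \textbf{H1} suffices by itself, at least for some schemes; it suffices for none (Theorem \ref{thm3}). Finally, we let the index and both jump intensities be unknown. In that parametrization the tempering function need only be bounded, measurable and continuous at zero (Theorem \ref{thm4}).

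As in \cite{IKM}, we use Le Cam's $L_2$-differentiability. As in \cite{AJ08,IKM}, the nuisance process is handled through the fact that convolution cannot increase information. We do not use Malliavin calculus. The small jumps are treated by Glaeser's inequality \cite{Gla}, and the large ones by a term-by-term estimate of the compound Poisson series. Necessity is obtained by deconvolving the score and integrating over scales along the heat flow. For the location parameter, convergence of Fisher information to that of a stable law was studied for i.i.d.\ sums by Bobkov, Chistyakov and G\"otze \cite{BCG}. The difficulty here lies in the scale parameter.

Section \ref{s2} contains the assumptions and the results. Section \ref{s3} gives the proofs, apart from the tail estimates for the scale score, which are established in Section \ref{s4}. Standard facts on small-time densities are proved in the Appendix.

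\section{Main results}\label{s2}

Let
\begin{equation}\label{X}
X^\theta_t=\beta t+\gamma Z_t+U_t,\qquad \theta=(\beta,\gamma)^\top\in\R\times(0,\infty),
\end{equation}
where $Z$ and $U$ are independent L\'evy processes and $Z$ has the characteristic exponent
\[
-\frac{\sigma^2\lambda^2}2+\int\big(e^{i\lambda u}-1-i\lambda u1_{|u|\le1}\big)\mu(du).
\]
Put $V(r)=\sigma^2+\int_{|u|\le r}u^2\mu(du)$. Our assumptions are the following.
\begin{itemize}
\item[\textbf{A1.}] There is a continuous function $a_t>0$, $t\in(0,1]$, such that
\[
\zeta_t:=\frac{Z_t+c_t}{a_t}\Rightarrow S\quad(t\to0),\qquad c_t:=t\int u\big(1_{|u|\le1}-1_{|u|\le a_t}\big)\mu(du),
\]
where $S$ is non-degenerate.
\item[\textbf{A2.}] $\mu(du)=m(u)du$, and $M(u):=u^2m(u)$ satisfies
\[
\lim_{K\to\infty}\limsup_{z\to0}\frac1{V(|z|)}\int_{|u|>K|z|}\Big(\sqrt{M(u+z)}-\sqrt{M(u)}\Big)^2du=0.
\]
\end{itemize}

Condition \textbf{A1} describes the small-time domain of attraction \cite{MM}; the continuity of $a_t$ and the choice of centring can always be arranged. It implies (see the Appendix) that $S$ is stable with some index $\al\in(0,2]$, that $a_t\to0$, that $V$ is regularly varying at zero with index $2-\al$, and that
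\begin{equation}\label{rv}
\frac{tV(a_t)}{a_t^2}\to V_*\in(0,\infty),\qquad t\mu(|u|>Ka_t)\to C_*K^{-\al}\quad(K>0),
\end{equation}
with $C_*\ge0$. We write $\phi$ for the density of $S$. Under \textbf{H1}, condition \textbf{A1} holds with $a_t=t^{1/\al}$ by \cite[Proposition 3.1]{IKM}, and $V(r)\asymp r^{2-\al}$. Thus \textbf{A2} is a Besov-type condition of order $1-\al/2$ on $\sqrt M$.

\begin{ex}[Differentiable densities]\label{ex1}
Assume \textbf{A1}. Let $\sqrt m$ be locally absolutely continuous off zero, with $|u(\sqrt m)'|\le C\sqrt m$ near zero and $u(\sqrt m)'$ square integrable away from zero. The integral in \textbf{A2} is then at most
\[
z^2\int_{|u|>(K-1)|z|}\big((\sqrt M)'\big)^2du\le Cz^2\big(1+\mu(|u|>(K-1)|z|)\big),
\]
so \textbf{A2} follows from \eqref{rv}. In particular, \textbf{H1} and \textbf{H2} imply \textbf{A1} and \textbf{A2}, even with $\delta=0$.
\end{ex}

\begin{ex}[Brownian component]
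Let $\sigma>0$, and let $m$ be any L\'evy density with $\int u^2m\,du<\infty$. Then \textbf{A1} holds with $a_t=\sqrt t$, and \textbf{A2} follows from the continuity of translations in $L_2$.
\end{ex}

We observe $X^\theta_{kh_n}$, $k=1,\dots,n$, where $h_n\to0$. Let $\P^\theta_n$ be the law of the sample and $\mathcal L_n(\theta_0,\theta)$ the likelihood ratio of $\P_n^\theta$ with respect to $\P_n^{\theta_0}$. A \emph{nuisance class} is a family $\mathfrak U$ of L\'evy processes such that $U_t/a_t\to0$ in probability as $t\to0$, uniformly over $U\in\mathfrak U$.

We say that \emph{LAN holds at $\theta_0$ uniformly over $\mathfrak U$}, with rate $r(n)$ and information $\Sigma$, if the following is true. Whichever $U^n\in\mathfrak U$ is used in the $n$-th sample, there are statistics $\Delta_n$ such that, under $\P^{\theta_0}_n$ and for every sequence $v_n\to v$,
\begin{equation}\label{LAN}
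\log\mathcal L_n(\theta_0,\theta_0+r(n)v_n)=v^\top\Delta_n-\tfrac12v^\top\Sigma v+o_{\P}(1),\qquad\Delta_n\Rightarrow\mathcal N(0,\Sigma).
\end{equation}

\begin{thm}\label{thm1}
Assume \textbf{A1} and \textbf{A2}. For every sequence $h_n\to0$ and every nuisance class $\mathfrak U$, LAN holds at each $\theta_0$ uniformly over $\mathfrak U$, with
\begin{equation}\label{answer}
r(n)=\frac1{\sqrt n}\begin{pmatrix}a_{h_n}/h_n&c_{h_n}/h_n\\0&1\end{pmatrix},\qquad
\Sigma=\frac1{\gamma_0^2}\int_{\{\phi>0\}}\begin{pmatrix}\phi'\\(x\phi)'\end{pmatrix}^{\otimes2}\frac{dx}{\phi}.
\end{equation}
The matrix $\Sigma$ is finite and positive definite. Moreover:
\begin{enumerate}
\item if $\gamma$ is known, LAN for $\beta$ holds under \textbf{A1} alone;
\item if $\sup_nnh_n<\infty$, then instead of \textbf{A2} it is enough that $\mu=\mu^0+\mu^1$, where $\mu^0$ satisfies \textbf{A2} and $\mu^1$ is a finite absolutely continuous measure.
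\end{enumerate}
\end{thm}

\begin{rem}
Since $\beta$ ranges over $\R$, we do not need the restriction $n^{-1/2}h_n^{1/\al-1}\to0$ of \cite{IKM}. Note also that $\gamma_0^2\Sigma_{12}=\int x(\phi')^2/\phi\,dx$. This entry is stated to be zero in the arXiv version of \cite{IKM}. It does vanish for even $\phi$, but not in general. For $\al=1/2$ and $C_-=0$, the variable $S$ has the law of $c/\xi-2C_+$, with $c=2\pi C_+^2$ and $\xi\sim\chi^2_1$. Then $(\phi'/\phi)(S)=(\xi^2-3\xi)/(2c)$, which gives $\gamma_0^2\Sigma_{12}=3(c-14C_+)/(2c^2)$.
\end{rem}

We turn to necessity. For small $t$ the variable $\zeta_t$ has a smooth density $f_t$. The Fisher informations for scale are
\[
J_t=\int_{\{f_t>0\}}\frac{((xf_t)')^2}{f_t}\,dx,\qquad J=\int_{\{\phi>0\}}\frac{((x\phi)')^2}{\phi}\,dx.
\]
The next condition restricts the size of $m$ and not its smoothness.
\begin{itemize}
\item[\textbf{A3.}] $\al<2$, $\mu(du)=m(u)du$, and $m(u)\le\bar m(u):=b(|u|)e^{-\Lambda(u)}$. Here $\Lambda(u)=\lambda_+u^++\lambda_-u^-$ with $\lambda_\pm\ge0$. The function $b>0$ is non-increasing and integrable at infinity, $b(r)\le Cb(2r)$ for $r>0$, and $b(r)\asymp r^{-3}V(r)$ on $(0,1]$.
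\end{itemize}
Under \textbf{H1}, the typical choice is $b(r)=Cr^{-1-\al}$.

\begin{thm}\label{thm2}
Under \textbf{A1}, the following statements are equivalent:
\begin{itemize}
\item[(a)] LAN with \eqref{answer} holds for every $h_n\to0$, uniformly over every nuisance class;
\item[(b)] LAN with \eqref{answer} holds for every $h_n\to0$ when $U=0$;
\item[(c)] $J_t\to J$ as $t\to0$.
\end{itemize}
If \textbf{A3} holds too, they imply
\begin{equation}\label{nec}
\lim_{K\to\infty}\limsup_{z\to0}\frac1{V(|z|)}\int_{|u|>K|z|}\frac{(M(u+z)-M(u))^2}{u^2\,\bar m(u)}\,du=0.
\end{equation}
If in addition, on each half-line, either $m=0$ or $m\ge c\bar m$ with some $c>0$, then {\rm(a)--(c)} are equivalent to \textbf{A2}.
\end{thm}

\begin{ex}[Truncated stable process]
Let $m(u)=|u|^{-1-\al}1_{|u|\le1}$ and $\bar m(u)=|u|^{-1-\al}$. The jumps of $m$ at $\pm1$ contribute a term of exact order $|z|$ to the integrals in \textbf{A2} and \eqref{nec}. Hence (a) holds if and only if $\al>1$. When $nh_n$ is bounded, Theorem \ref{thm1}(2) gives LAN for all $\al\in(0,2)$.
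\end{ex}

\begin{ex}[Oscillating density]
Let $\kappa,p>0$ and
\[
m(u)=|u|^{-1-\al}\big(1+\tfrac12(|u|\wedge1)^\kappa\sin|u|^{-p}\big)^2.
\]
Split the integral in \textbf{A2} at $|u|=|z|^{1/(1+p)}$, where the period of the oscillation is comparable to $|z|$. The oscillating part of $\sqrt M$ contributes a term of exact order $|z|^{(2-\al+2\kappa)/(1+p)}$, plus $O(z^2\log|z|^{-1})$. So (a) holds if and only if $\kappa>p(1-\al/2)$, whereas \textbf{H2} requires $\kappa\ge p$.
\end{ex}

The first part of the next theorem shows that no choice of the sampling scheme removes the need for smoothness. The second shows that the lower bound on $m$ in Theorem \ref{thm2} cannot be dropped.

\begin{thm}\label{thm3}
\begin{enumerate}
\item Let $\al\in(0,2)$ and $h_n\to0$ be given. There is an even L\'evy density $m$, continuous off zero, with $\frac12\le|u|^{1+\al}m(u)\le\frac32$ and $|u|^{1+\al}m(u)\to1$ as $u\to0$, that has the following property. For $U=0$, $\theta_0=(0,1)^\top$ and $v=(0,\frac12)^\top$, the laws $\P_n^{\theta_0}$ and $\P_n^{\theta_0+r(n)v}$ are asymptotically singular along a subsequence. In particular, \eqref{LAN} fails for every $\Sigma$.
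\item For every $\al\in(0,1)$ there is a density satisfying \textbf{H1} and \textbf{A3} for which {\rm(a)--(c)} hold and \textbf{A2} fails.
\end{enumerate}
\end{thm}

\begin{rem}
For arbitrary $\mu$, and for $\al=2$, our only necessary and sufficient condition is (c). We also do not give an explicit criterion for one prescribed sequence $h_n$.
\end{rem}

Smoothness is needed above because $\gamma$ moves the jumps. It is not needed for parameters that only change their intensity. Let $q\ge0$ be a known bounded measurable function with $q(u)\to1$ as $u\to0$. For $\theta=(\beta,\eta_+,\eta_-,\al)^\top$ put $X^\theta_t=\beta t+Z^\theta_t+U_t$, where $Z^\theta$ has the exponent
\begin{equation}\label{model4}
\int\big(e^{i\lambda u}-1-i\lambda u1_{|u|\le\ell}\big)\,e^{\eta_{\operatorname{sgn}u}}|u|^{-1-\al}q(u)\,du.
\end{equation}
Fix $\theta_0=(\beta_0,\eta^0_+,\eta^0_-,\al_0)^\top$. If $\al_0\ge1$ we take $\ell=1$. If $\al_0<1$ we take $\ell=0$ and restrict $\al$ to $(0,1)$, so that $\beta$ is the true drift. Put $a_t=t^{1/\al_0}$ and
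\begin{gather*}
s(y)=(1_{y>0},\,1_{y<0},\,-\log|y|)^\top,\qquad \mu_t(dy)=e^{\eta^0_{\operatorname{sgn}y}}|y|^{-1-\al_0}q(a_ty)\,dy,\\
d_n=\int y\big(1_{|y|\le1}-1_{|y|\le\ell/a_{h_n}}\big)s(y)\,\mu_{h_n}(dy).
\end{gather*}
Define $\mu_0$ in the same way with $q$ replaced by $1$. For small $w=(w_0,\tilde w)\in\R\times\R^3$, let $\phi_w$ be the stable density whose exponent is the case $t=0$ of
\begin{equation}\label{tilt}
i\lambda w_0+\int\big(e^{i\lambda y}-1-i\lambda y1_{|y|\le1}\big)e^{\tilde w^\top s(y)}\mu_t(dy).
\end{equation}

\begin{thm}\label{thm4}
Let $h_n\to0$, and if $\al_0=1$ assume that $|\log h_n|^3/\sqrt n\to0$. In the model \eqref{model4}, LAN holds at $\theta_0$ uniformly over every nuisance class, with
\[
r(n)=\frac1{\sqrt n}\begin{pmatrix}a_{h_n}/h_n&-(a_{h_n}/h_n)\,d_n^\top\\0&A_n\end{pmatrix},\qquad
A_n=\begin{pmatrix}1&0&\log a_{h_n}\\0&1&\log a_{h_n}\\0&0&1\end{pmatrix},
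\]
and with the positive definite information $\Sigma=\int(\nabla_w\phi_w|_{w=0})^{\otimes2}\phi_0^{-1}dx$.
\end{thm}

For $q\equiv1$ this is the full family of two-sided non-Gaussian stable processes. Tempered and truncated stable processes are included. The logarithmic entries of $A_n$ play the same role as those in \cite{BM}.

\section{Proofs of the main results}\label{s3}

\subsection{Outline and preliminaries}

Throughout, $t$ is small, and $0/0=0$, $c/0=\infty$ for $c>0$. We call a family of non-negative functions or measures $\rho_t$ \emph{tight} if
\[
\limsup_{t\to0}\rho_t(\R)<\infty,\qquad\lim_{K\to\infty}\limsup_{t\to0}\rho_t(|x|>K)=0.
\]
Sums and convolutions of tight families are tight. For $f,f_k\ge0$ and a measure $\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{(\sum H_k)^2}{\sum f_k}\le\sum\frac{H_k^2}{f_k},\qquad\frac{(H*\rho)^2}{f*\rho}\le\frac{H^2}{f}*\rho.
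\end{equation}
For a non-negative $C^2$ function $f$ we use the local form of Glaeser's inequality:
\begin{equation}\label{Gl}
\frac{f'(x)^2}{f(x)}\le3\Big(\frac{f(x)}{\delta^2}+B\Big),\qquad B=\sup_{|y-x|\le\delta}|f''(y)|.
\end{equation}
Indeed, Taylor's formula gives $|f'(x)|\le f(x)/\eps+\eps B/2$ for $0<\eps\le\delta$. Take $\eps^2=f(x)/(\delta^{-2}f(x)+B)$ if $f(x)>0$; otherwise $f'(x)=0$.

Under \textbf{A1}, the L\'evy measure of $\zeta_t$ is $\mu_t=t\mu(a_t\,\cdot)$. Put $\nu_t=1_{|y|>1}\mu_t$, which is a tight family by \eqref{rv}. Let $\pi_t$ be the compound Poisson law with L\'evy measure $\nu_t$. Then $f_t=g_t*\pi_t$, where $g_t$ has the exponent
\[
\Psi_t(\lambda)=-\frac{t\sigma^2\lambda^2}{2a_t^2}+\int_{|y|\le1}(e^{i\lambda y}-1-i\lambda y)\mu_t(dy).
\]
Write $F_t=(xf_t)'$. The first proposition is proved in the Appendix, and the other two in Section \ref{s4}.

\begin{prop}\label{p1}
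Assume \textbf{A1}. Then $g_t$ and $f_t$ are smooth densities, and
\begin{equation}\label{gb}
|g_t^{(j)}(x)|\le C_je^{-2|x|},\qquad\frac{g_t'(x)^2}{g_t(x)}\le Ce^{-2|x|}.
\end{equation}
Moreover, $f_t\to\phi$ in $L_1$ and $f_t'/\sqrt{f_t}\to\phi'/\sqrt\phi$ in $L_2$.
\end{prop}

\begin{prop}\label{p2}
Under \textbf{A1} and \textbf{A2}, the family $F_t^2/f_t$ is tight.
\end{prop}

\begin{prop}\label{p3}
Under \textbf{A1} and \textbf{A3}, tightness of $F_t^2/f_t$ implies \eqref{nec}.
\end{prop}

Applying Proposition \ref{p2} to the limiting stable process, for which $f_t=\phi$, we get $J<\infty$. By Proposition \ref{p1}, $F_t/\sqrt{f_t}\to(x\phi)'/\sqrt\phi$ in $L_2$ on bounded intervals. Hence, under \textbf{A1},
\begin{equation}\label{equiv}
F_t^2/f_t\text{ is tight}\iff J_t\to J\iff F_t/\sqrt{f_t}\to(x\phi)'/\sqrt\phi\text{ in }L_2(\R).
\end{equation}

\begin{lem}\label{l1}
Let $\nu$ be a finite measure, $\pi$ the corresponding compound Poisson law, and $\Pi(\nu)=\sum_{k\ge0}(k+2)!\,(k!)^{-2}\nu^{*k}$. For a density $g$, a bounded function $T$ and $j\in\{0,1,2\}$,
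\[
\frac{(T*\pi)^2}{g*\pi}\le\frac{T^2}{g*\nu^{*j}}*\Pi(\nu).
\]
If $\nu_t$ is tight, so is $\Pi(\nu_t)$.
\end{lem}

\begin{proof}
We have
\[
T*\pi=e^{-\nu(\R)}\sum_k\frac{T*\nu^{*k}}{k!},\qquad g*\pi\ge e^{-\nu(\R)}\sum_k\frac{g*\nu^{*j}*\nu^{*k}}{(k+j)!}.
\]
Apply the two inequalities \eqref{CS} in turn. For the last claim, each $\nu_t^{*k}$ is tight, and the series converges in total variation uniformly in small $t$.
\end{proof}

\begin{lem}\label{l2}
Let $f_{t,w}$ be densities that are $C^1$ in $w$ near $0\in\R^d$. Suppose that, as $(t,w)\to0$,
\[
f_{t,w}\to\phi\text{ in }L_1,\qquad\nabla_wf_{t,w}/\sqrt{f_{t,w}}\to D\text{ in }L_2,
\]
where $D=0$ on $\{\phi=0\}$. Let $t_n\to0$, and let $\upsilon_n$ be probability measures with $\upsilon_n\Rightarrow\delta_0$. For $n$ i.i.d.\ observations with density $f_{t_n,w}*\upsilon_n$, the log-likelihood ratio of $w=w_n$ against $w=0$ has the expansion \eqref{LAN}, with $\Sigma=\int DD^\top dx$, whenever $\sqrt n\,w_n\to v$.
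\end{lem}

\begin{proof}
Put $f_n=f_{t_n,0}$, $\tilde f_n=f_{t_n,w_n}$, $p_n=f_n*\upsilon_n$ and $\tilde p_n=\tilde f_n*\upsilon_n$. Integrating the derivative of $\tau\mapsto\sqrt{f_{t_n,\tau w_n}+\eps}$ over $[0,1]$ and letting $\eps\to0$, we obtain
\[
\sqrt n\Big(\sqrt{\tilde f_n}-\sqrt{f_n}\Big)\to\tfrac12v^\top D\quad\text{in }L_2.
\]
Hence $\sqrt n(\tilde f_n-f_n)\to v^\top D\sqrt\phi$ in $L_1$, and in particular $\int D\sqrt\phi\,dx=0$.

Convolution with $\upsilon_n$ preserves $L_1$-limits. Therefore $E_n:=\sqrt n(\sqrt{\tilde p_n}-\sqrt{p_n})$ tends to $\frac12v^\top D$ locally in measure on $\{\phi>0\}$. Convolution does not increase the Hellinger distance, so $\limsup\|E_n\|_2\le\frac12\|v^\top D\|_2$. As $D$ vanishes off $\{\phi>0\}$, these two facts give $E_n\to\frac12v^\top D$ in $L_2$.

The rest is Le Cam's argument (cf.\ \cite[Theorem 7.2]{vdV}). Let $\xi_k$ be the observations, with density $p_n$, and set
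\[
l_k=\frac{D}{\sqrt{p_n}}(\xi_k),\qquad\Delta_n=\frac1{\sqrt n}\sum_k(l_k-\E l_k),\qquad Y_k=\sqrt{\tilde p_n/p_n}\,(\xi_k)-1.
\]
Since $p_n\to\phi$ in $L_1$, we have $\E l_1\to0$, $\E l_1l_1^\top\to\Sigma$, and $\int|D|^21_{|D|^2>\eps np_n}dx\to0$ for every $\eps>0$. Thus $\Delta_n\Rightarrow\mathcal N(0,\Sigma)$ by Lindeberg's theorem. Further,
\[
n\E\Big(Y_1-\frac{v^\top l_1}{2\sqrt n}\Big)^2\le\|E_n-\tfrac12v^\top D\|_2^2\to0,\qquad n\E Y_1=-\tfrac12\|E_n\|^2_2\to-\tfrac18v^\top\Sigma v.
\]
It follows that $\sum Y_k=\frac12v^\top\Delta_n-\frac18v^\top\Sigma v+o_\P(1)$, and that $\sum Y_k^2\to\frac14v^\top\Sigma v$ and $\max|Y_k|\to0$ in probability. Expanding $2\sum\log(1+Y_k)$ to second order gives \eqref{LAN}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s32}

Let $t=h_n$ and $\theta=\theta_0+r(n)v_n$. The increments of the sample are i.i.d., and
\begin{equation}\label{incr}
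\frac{X^\theta_t-\beta_0t+\gamma_0c_t}{\gamma_0a_t}=w_1+(1+w_2)\zeta_t+\frac{U^n_t}{\gamma_0a_t},\qquad w=\frac{v_n}{\gamma_0\sqrt n}.
\end{equation}
Let $f_{t,w}$ be the density of $w_1+(1+w_2)\zeta_t$. The operators
\[
\mathcal S_wH(x)=(1+w_2)^{-1/2}H\Big(\frac{x-w_1}{1+w_2}\Big)
\]
are unitary on $L_2$ and tend strongly to the identity as $w\to0$. We have
\[
\sqrt{f_{t,w}}=\mathcal S_w\sqrt{f_t},\qquad\frac{\nabla_wf_{t,w}}{\sqrt{f_{t,w}}}=-\frac1{1+w_2}\,\mathcal S_w\frac{(f_t',F_t)^\top}{\sqrt{f_t}}.
\]
By Propositions \ref{p1} and \ref{p2} and \eqref{equiv}, Lemma \ref{l2} applies with $D=-(\phi',(x\phi)')^\top/\sqrt\phi$. This proves \eqref{LAN} with \eqref{answer}. If $v^\top\Sigma v=0$, then $(v_1+v_2x)\phi(x)$ is constant, which is possible for a density only if $v=0$. For claim (1) take $w_2=0$; then Proposition \ref{p2} is not needed.

For claim (2), write $\zeta_t=\zeta^0_t+Z^1_t/a_t-\eps_t$. Here $\zeta_t^0$ is built from $(\sigma,\mu^0)$, the process $Z^1$ is compound Poisson with L\'evy measure $\mu^1$, and $\eps_t=ta_t^{-1}\int_{|u|\le a_t}u\,\mu^1(du)=O(t)$. In \eqref{incr}, replace $(1+w_2)Z^1$ by $Z^1$. This changes nothing at $w=0$. In general it changes the law of the sample, in total variation, by at most a constant times $nh_n$ times the total variation distance between $\mu^1$ and its dilation by $1+w_2$. This tends to zero because $\mu^1$ has an integrable density. So the likelihood ratios change by $o(1)$ in $L_1(\P_n^{\theta_0})$.

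After the replacement, $Z_t^1/a_t-\eps_t$ is part of the nuisance term, and $w_1$ becomes $w_1-w_2\eps_t=w_1+o(n^{-1/2})$. Now apply the preceding argument to $\zeta^0_t$. \qed

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{equiv} and Section \ref{s32}, (c) implies (a), and (a) trivially implies (b). Assume (b), and put
\[
H_n(t)=n\big\|\sqrt{f_{t,(0,n^{-1/2})}}-\sqrt{f_t}\,\big\|_2^2.
\]
Use \eqref{LAN} with $v=(0,\gamma_0)^\top$, so that $v^\top\Sigma v=J$. The variables $\sqrt{\mathcal L_n}$ are bounded in $L_2$, hence
\[
\Big(1-\frac{H_n(h_n)}{2n}\Big)^n=\E\sqrt{\mathcal L_n}\to e^{-J/8}.
\]
Thus $H_n(h_n)\to J/4$ for every sequence $h_n\to0$.

For fixed $t$, Fatou's lemma gives $\liminf_nH_n(t)\ge J_t/4$. Suppose that $J_{t_j}>J+\eps$ along some $t_j\to0$. Choose increasing $n_j$ with $H_{n_j}(t_j)>(J+\eps)/4$, and put $h_n=t_j$ for $n_j\le n<n_{j+1}$. This contradicts the previous paragraph. Since $\liminf J_t\ge J$ by local convergence, (c) follows. (The $n_j$ may be taken so large that $r(n)\to0$.)

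Under \textbf{A3}, (c) implies \eqref{nec} by \eqref{equiv} and Proposition \ref{p3}. On a half-line where $m\ge c\bar m$,
\[
\Big(\sqrt{M(u+z)}-\sqrt{M(u)}\Big)^2\le\frac{(M(u+z)-M(u))^2}{c\,u^2\bar m(u)}.
\]
On a half-line where $m=0$, the left-hand side vanishes for $|u|>|z|$. So \eqref{nec} gives \textbf{A2}. The converse is Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}(1)}

Let $\Phi$ be a real even Schwartz function whose Fourier transform $\hat\Phi$ is supported in $[-\frac14,\frac14]$, with $\hat\Phi(0)=1$. Choose $\eps_j=\eps2^{-j}$ with $\eps>0$ so small that $2\sum_j\eps_j\sup_y|y|^{1+\al}|\Phi(y)|\le\frac12$. Choose $n_j\ge4$ so that, with $R_j=\sqrt{n_j}$ and $\delta_j=h_{n_j}^{1/\al}$,
\[
\delta_{j+1}\le\delta_j/10,\qquad\eps_jR_j^{1-\al/2}\to\infty.
\]
Put $r_j=R_j\delta_j$ and
\[
m(u)=|u|^{-1-\al}+2\sum_j\eps_jr_j^{-1-\al}\Phi(u/r_j)\cos(u/\delta_j).
\]
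The series for $|u|^{1+\al}m(u)-1$ converges uniformly, is bounded by $\frac12$, and has continuous terms vanishing at $u=0$. So $m$ has the stated properties, and $c_t=0$. For $\lambda>0$ the exponent of $Z$ is
\[
-c\lambda^\al+\sum_j\eps_jr_j^{-\al}\hat\Phi\big(r_j(\lambda-1/\delta_j)\big),
\]
where $c=c(\al)>0$. Fix $j$, and write $R=R_j$ and $\zeta=\zeta_{h_{n_j}}$. Only the $j$-th term contributes for $\lambda\delta_j\in[\frac12,2]$, so
\[
\E\cos(\xi\zeta)=\exp\big\{-c\xi^\al+\eps_jR^{-\al}\hat\Phi(R(\xi-1))\big\},\qquad\xi\in[\tfrac12,2].
\]

Under the two hypotheses, the $R^2$ normalized increments are copies of $\varsigma\zeta$, with $\varsigma=1$ and $\varsigma=1+1/(2R)$ respectively. Consider
\[
\varphi(x)=\cos x\,\big(1-\cos(x/R)\big)=\cos x-\tfrac12\sum_\pm\cos\big((1\pm1/R)x\big).
\]
Among the six frequencies $\varsigma$, $\varsigma(1\pm1/R)$, only $\xi=1$ satisfies $|R(\xi-1)|\le\frac14$. The second difference of $e^{-c\xi^\al}$ with step $O(1/R)$ is $O(R^{-2})$. Hence the two values of $\E\varphi(\varsigma\zeta)$ differ by at least $e^{-c}\eps_jR^{-\al}-O(R^{-2})$.

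On the other hand, $m\le\frac32|u|^{-1-\al}$ gives
\[
\E\varphi(\varsigma\zeta)^2\le2\E\big(1-\cos(\varsigma\zeta/R)\big)\le CR^{-\al}.
\]
The sample mean of $\varphi$ therefore has standard deviation $O(R^{-1-\al/2})=o(\eps_jR^{-\al})$ under both hypotheses. By Chebyshev's inequality it separates them with error probabilities tending to zero. This excludes \eqref{LAN}, which implies contiguity. \qed

\medskip
Part (2) is proved in Section \ref{s44}.

\subsection{Proof of Theorem \ref{thm4}}

Let $f_{t,w}$ be the density with exponent \eqref{tilt}, and decompose it as $g_{t,w}*\pi_{t,w}$, where $\pi_{t,w}$ has the L\'evy measure $\nu_{t,w}=1_{|y|>1}e^{\tilde w^\top s}\mu_t$. Fix a small $\delta>0$. For $|w|\le2\delta$ and small $t$, the L\'evy density in \eqref{tilt} is at most $C|y|^{-1-\al_0}\max(|y|^{2\delta},|y|^{-2\delta})$. On $[-1,1]$ it is at least $c|y|^{-1-\al_0+2\delta}$.

Consequently the exponent of $g_{t,w}$ satisfies the bound \eqref{strip} of the Appendix uniformly, with $\al_0-2\delta$ in place of $\al/2$. Its derivatives in $w$ are $O(1+|\lambda|^2)$ on the strip $|\operatorname{Im}\lambda|\le2$. Shifting the contour in the inversion formula, we find that $g_{t,w}$ and its first two derivatives in $w$ are $O(e^{-2|x|})$. Applying \eqref{Gl} in each coordinate of $w$ gives
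\[
|\nabla_wg_{t,w}|^2/g_{t,w}\le Ce^{-2|x|},\qquad|w|\le\delta.
\]
Drop the indices $t,w$, and put $s_0=0$. For $i=0,\dots,3$,
\[
\partial_{w_i}f=(\partial_{w_i}g)*\pi+\big((s_i\nu)*g\big)*\pi-f\int s_i\,d\nu,\qquad\frac{((s_i\nu)*g)^2}{\nu*g}\le(s_i^2\nu)*g.
\]
The measures $\nu$ and $s_i^2\nu$ are tight as $(t,w)\to0$. By Lemma \ref{l1} with $j=0,1$, so is $|\nabla_wf|^2/f$.

By dominated convergence and Fourier inversion, $f_{t,w}\to\phi_0$ and $\nabla_wf_{t,w}\to\nabla_w\phi_w|_{w=0}$ uniformly in $x$ as $(t,w)\to0$. The two-sided stable density $\phi_0$ is everywhere positive \cite{Zol}. Together with tightness, this verifies the assumptions of Lemma \ref{l2}.

If $v^\top\Sigma v=0$ with $v=(v_0,\tilde v)$, then the derivative of \eqref{tilt} in the direction $v$ vanishes at $t=0$, $w=0$. Apply uniqueness of the L\'evy--Khintchine representation to the positive and negative parts of $(\tilde v^\top s)\mu_0$. This gives $\tilde v^\top s=0$ a.e., so $\tilde v=0$ and then $v_0=0$.

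It remains to identify $w$. Let $t=h_n$ and $\theta=\theta_0+r(n)v$, with $v=(v_0,\tilde v)$ in a bounded set. By the choice of $A_n$, the L\'evy measure of $Z^\theta_t/a_t$ is exactly $e^{\tilde w^\top s}\mu_t$ with $\tilde w=\tilde v/\sqrt n$. Put
\[
B(\tilde w)=\int y\big(1_{|y|\le1}-1_{|y|\le\ell/a_t}\big)e^{\tilde w^\top s(y)}\mu_t(dy),
\]
so that $\nabla B(0)=d_n$. Then $(X^\theta_t-U_t-\beta_0t)/a_t-B(0)$ has density $f_{t,w}$, where
\[
w_0=v_0/\sqrt n+B(\tilde w)-B(0)-d_n^\top\tilde w.
\]
The integral defining $B$ extends over $|y|\le1$ if $\al_0<1$, and over $1<|y|\le1/a_t$ otherwise. So for $|\tilde w|\le C/\sqrt n$ the Hessian of $B$ is $O(1)$ if $\al_0\ne1$, and $O(|\log t|^3a_t^{-C/\sqrt n})=o(\sqrt n)$ if $\al_0=1$. In all cases $\sqrt n\,w-v\to0$, and Lemma \ref{l2} completes the proof. \qed

\section{A convolution formula for the scale score and related $L_2$-bounds}\label{s4}

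\subsection{The formula}

Let $\nu$ be a finite measure such that $|y|\nu(dy)$ is either finite or has a bounded density, and let $\pi$ be the corresponding compound Poisson law. Since $y\nu^{*k}=k(y\nu)*\nu^{*(k-1)}$, we have $y\pi=(y\nu)*\pi$. Hence, for $g=g_t$,
\begin{equation}\label{rep}
\big(x(g*\pi)\big)'=\big[(xg)'+(y\nu)*g'\big]*\pi.
\end{equation}
By \eqref{gb}, $((xg)')^2/g\le Ce^{-|x|}$, so everything depends on the term $(y\nu)*g'$. We denote the density of $\mu_t$ by $m_t(y)=ta_tm(a_ty)$, and put $M_t(y)=y^2m_t(y)=(t/a_t)M(a_ty)$.

\subsection{Proof of Proposition \ref{p2}: the upper bound}\label{s42}

Let $\chi_R(y)=1\wedge(|y|/R-1)^+$. For $R\ge3$ and $L\ge2R$ put
\[
\chi=\chi_R-\chi_L,\qquad\nu^1=(1-\chi_R^2)\nu_t,\qquad\nu^2=\chi^2\nu_t,\qquad T_i=(y\nu^i)*g'.
\]
The measure $\nu^1+\nu^2$ has compact support and increases to $\nu_t$ as $L\to\infty$. By \eqref{CS},
\begin{equation}\label{T1}
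\frac{T_1^2}{g*\nu^1}\le4R^2\,\frac{(g')^2}{g}*\nu_t,
\end{equation}
which is tight for fixed $R$.

To estimate $T_2$, put $\rho=\chi\sqrt{m_t}$ and $\varphi(y)=y\rho(y)$. Write $y=x-z$ and $y'=x-z'$. Since $\int g'=0$ and $\int g=1$,
\[
T_2(x)=\iint\big[y\rho(y)^2-y'\rho(y')^2\big]g'(z)g(z')\,dz\,dz'.
\]
The bracket equals $(\varphi(y)-\varphi(y'))(\rho(y)+\rho(y'))+(y'-y)\rho(y)\rho(y')$. Its modulus is therefore at most $(\rho(y)+\rho(y'))Q$, where
\[
Q=|\varphi(y)-\varphi(y')|+|z-z'|\rho(y).
\]
Also $\iint(\rho(y)+\rho(y'))^2g(z)g(z')\,dz\,dz'\le4(g*\nu^2)(x)$. By the Cauchy--Schwarz inequality,
\[
\frac{T_2(x)^2}{(g*\nu^2)(x)}\le4\iint Q^2\,\frac{g'(z)^2}{g(z)}\,g(z')\,dz\,dz'.
\]
Let $\omega=\sup_{|z|\le1}\|\varphi(\cdot+z)-\varphi\|_2$. By the triangle inequality, $\|\varphi(\cdot+z)-\varphi\|_2\le(1+|z|)\omega$ for all $z$. Integrating in $x$ and using \eqref{gb}, we get
\[
\int\frac{T_2^2}{g*\nu^2}\,dx\le C\big(\omega^2+\|\rho\|_2^2\big).
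\]

Let $|z|\le1$. For $|y|\le R-1$ we have $\varphi(y+z)=\varphi(y)=0$. For $|y|>R-1$ we have $|\chi(y+z)-\chi(y)|\le4/|y|$, and so
\[
|\varphi(y+z)-\varphi(y)|\le\big|\sqrt{M_t(y+z)}-\sqrt{M_t(y)}\big|+4\sqrt{m_t(y)}.
\]
Change the variable to $u=a_ty$ and use the monotonicity of $V$. With $C$ independent of $R$, $L$ and $t$, we obtain
\begin{equation}\label{T2}
\int\frac{T_2^2}{g*\nu^2}\,dx\le C\eps(R,t),
\end{equation}
where
\begin{multline*}
\eps(R,t)=\mu_t(|y|>R-1)\\+\frac{tV(a_t)}{a_t^2}\sup_{0<|z|\le a_t}\frac1{V(|z|)}\int_{|u|>(R-1)|z|}\Big(\sqrt{M(u+z)}-\sqrt{M(u)}\Big)^2du.
\end{multline*}
By \eqref{rv} and \textbf{A2}, $\lim_{R\to\infty}\limsup_{t\to0}\eps(R,t)=0$.

Now use \eqref{rep} with $\nu=\nu^1+\nu^2$. Apply Lemma \ref{l1} with $j=0$ to $(xg)'$ and with $j=1$ to $T_1$ and $T_2$, noting that $\Pi(\nu)\le\Pi(\nu_t)$. As $L\to\infty$, the function $g*\pi$ and its derivative converge pointwise to $f_t$ and $f_t'$. By Fatou's lemma, \eqref{T1} and \eqref{T2}, for every $K\ge0$,
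\[
\int_{|x|>K}\frac{F_t^2}{f_t}\,dx\le3\int_{|x|>K}\Big[\frac{((xg)')^2}{g}+4R^2\frac{(g')^2}g*\nu_t\Big]*\Pi(\nu_t)\,dx+C\eps(R,t).
\]
The integrand on the right is tight for fixed $R$. Taking $K=0$ shows that $J_t$ is bounded. Letting $t\to0$, then $K\to\infty$, and then $R\to\infty$ completes the proof. \qed

\subsection{Proof of Proposition \ref{p3}: the converse}

\emph{Step 1: a weight.} Put $b_t(y)=ta_tb(a_t(|y|\vee1))$ and $W_t(y)=b_t(y)e^{-\Lambda(a_ty)}$. We claim that $W_t$ is tight and that
\begin{equation}\label{W}
\nu_t\le W_t,\qquad e^{-|y|}\le CW_t(y),\qquad W_t*W_t\le CW_t.
\end{equation}
(Convolution conditions of the last kind are familiar from heat kernel estimates; see \cite{KS}.)

By \eqref{rv}, $b_t(0)\asymp1$. Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives $\limsup_t\int_{|y|>K}b_t\le CK^{-\al}$ for $K\ge1$, so $b_t$ and $W_t$ are tight. The first inequality in \eqref{W} is \textbf{A3}. The second follows from the doubling property of $b$ and from $a_t\to0$. For the third, $\Lambda$ is subadditive, and
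\[
b_t(y)b_t(x-y)\le Cb_t(x)\big(b_t(y)+b_t(x-y)\big)
\]
because one of $|y|$, $|x-y|$ is at least $|x|/2$.

Let $\mathcal T$ be the linear space of families $H_t$ for which $H_t^2/W_t$ is tight. It contains every family that is $O(W_t)$. It is also stable under convolution with $O(W_t)$ kernels, since \eqref{CS} and \eqref{W} give
\[
\frac{(|H_t|*W_t)^2}{W_t}\le C\,\frac{H_t^2}{W_t}*W_t.
\]

\emph{Step 2: deconvolution.} The law $\pi_t$ has the convolution inverse
\[
\pi_t^{-1}=e^{\nu_t(\R)}\sum_k(-\nu_t)^{*k}/k!.
\]
By \eqref{W}, both $\pi_t$ and $\pi_t^{-1}$ are a bounded multiple of $\delta_0$ plus a measure with density $O(W_t)$. In particular $f_t\le CW_t$, and the hypothesis gives $F_t\in\mathcal T$.

The function $rb(r)$ is bounded at infinity, because $b$ is monotone and integrable there. So \eqref{rep} applies to $\nu_t$, and
\[
(y\nu_t)*g_t'=F_t*\pi_t^{-1}-(xg_t)'\in\mathcal T.
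\]
On the strip $|\operatorname{Im}\lambda|\le2$ we have $|\Psi_t(\lambda)|\le C_0|\lambda|^2$. Let $G$ be the centred Gaussian density with variance $A=2C_0+2$. Define $\varkappa_t$ by its Fourier transform $e^{-A\lambda^2/2-\Psi_t(\lambda)}$, so that $g_t*\varkappa_t=G$. This transform is $O(e^{-(\operatorname{Re}\lambda)^2})$ on the strip, whence $|\varkappa_t|+|\varkappa_t'|\le Ce^{-2|x|}\le CW_t$. Convolving with $\varkappa_t$ and $\varkappa_t'$, we conclude that
\[
(y\nu_t)*G^{(j)}\in\mathcal T,\qquad j=1,2.
\]
Next,
\[
M_t*G^{(j)}=x\,\big[(y\nu_t)*G^{(j)}\big]-(y\nu_t)*(zG^{(j)})+(M_t1_{|y|\le1})*G^{(j)}.
\]
By \eqref{W}, the last two terms are $O((1+|x|)W_t)$. Therefore
\begin{equation}\label{smoothed}
\lim_{K\to\infty}\limsup_{t\to0}\int_{|x|>K}\frac{(M_t*G^{(j)})^2}{x^2W_t}\,dx=0,\qquad j=1,2.
\end{equation}

\emph{Step 3: integration over scales.} Put $G_r=r^{-1}G(\cdot/r)$, $N_r=M*G_r$, and
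\[
\|H\|_{K,r}^2=\int_{|u|>Kr}\frac{H(u)^2}{u^2\bar m(u)}\,du.
\]
For $r=a_t$ and $K\ge1$, the integral in \eqref{smoothed} equals $tr^{2j-2}\|N_r^{(j)}\|^2_{K,r}$. Every small $r$ is of the form $a_t$ with $t$ small, and then $t\asymp r^2/V(r)$. So for each $\eps>0$ there is $K\ge1$ such that, for all small $r$,
\[
r\|N_r'\|_{K,r}+r^2\|N_r''\|_{K,r}\le\eps\sqrt{V(r)}.
\]
We have $\partial_rN_r=ArN_r''$, and $N_r\to M$ a.e.\ as $r\to0$. Also $\|\cdot\|_{K,a}\le\|\cdot\|_{K,r}$ for $r\le a$. Hence, for small $a$,
\[
\|M-N_a\|_{K,a}\le A\eps\int_0^a\sqrt{V(r)}\,\frac{dr}r\le C\eps\sqrt{V(a)}.
\]
The last step is Karamata's theorem, and it uses $\al<2$.

Finally let $|z|=a$, and write
\[
M(u+z)-M(u)=(M-N_a)(u+z)-(M-N_a)(u)+\int_0^zN_a'(u+z')\,dz'.
\]
For $|u|>2a$, a shift by at most $a\le1$ changes $u^2\bar m(u)$ by a bounded factor. Thus
\[
\|M(\cdot+z)-M\|_{K+1,a}\le C\big(\|M-N_a\|_{K,a}+a\|N_a'\|_{K,a}\big)\le C\eps\sqrt{V(a)},
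\]
with $C$ independent of $K$ and $\eps$. This is \eqref{nec}. \qed

\subsection{Proof of Theorem \ref{thm3}(2)}\label{s44}

The idea is to hide a rough part of $m$ under the contribution of pairs of jumps. Let $I_j\subset[\frac54,\frac32]$ be disjoint intervals. Choose $\lambda_j\in\pi\mathbb N/|I_j|$ with $|I_j|\lambda_j^{1-\al}\to\infty$, which is possible as $\al<1$. Put
\[
m(u)=|u|^{-1-\al}\big((1-u^2)^+\big)^2+\sum_jm^j(u),\qquad m^j(u)=\frac{\sin^2(\lambda_j(u-\inf I_j))}{\lambda_j}1_{I_j}(u).
\]
Then \textbf{H1} and \textbf{A3} hold. For $z=\pi/(2\lambda_j)$, the interval $I_j$ contributes at least $c|I_j|/\lambda_j$ to the integral in \textbf{A2}, while $V(z)\asymp\lambda_j^{\al-2}$. So \textbf{A2} fails.

Fix $N$ and let $\tilde m=\sum_{j>N}m^j$. By Example \ref{ex1}, $m-\tilde m$ satisfies \textbf{A2}, so its contribution to \eqref{rep} is estimated as in Section \ref{s42}. The remaining term is $T_3=(y\tilde m_t)'*g$, where $\tilde m_t(y)=ta_t\tilde m(a_ty)$.

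Put $m_{(t)}=m1_{|u|>a_t}$. For small $t$ we have $m_{(t)}*m_{(t)}\ge c>0$ on $[\frac54,\frac32]$. Moreover $|(u\tilde m)'|\le C$, uniformly in $N$. By \eqref{CS} and a change of variable,
\[
\int\frac{T_3^2}{g*\nu_t^{*2}}\,dx\le\int\frac{((y\tilde m_t)')^2}{\nu_t^{*2}}\,dy=\int\frac{((u\tilde m)')^2}{m_{(t)}*m_{(t)}}\,du\le C\sum_{j>N}|I_j|.
\]
Lemma \ref{l1} with $j=2$ now shows that $J_t$ is bounded and that
\[
\lim_{K\to\infty}\limsup_{t\to0}\int_{|x|>K}\frac{F_t^2}{f_t}\,dx\le C\sum_{j>N}|I_j|.
\]
Letting $N\to\infty$ and using \eqref{equiv}, we obtain (c). \qed

\appendix
\section{Proof of \eqref{rv} and of Proposition \ref{p1}}

The variable $Z_t$ is a sum of $k$ independent copies of $Z_{t/k}$, so convergence of types shows that $S$ is stable. Since $Z_t\to0$ in probability and $S$ is non-degenerate, $a_t\to0$. The convergence criterion for infinitely divisible laws \cite[Theorem 15.14]{Kal} gives the second limit in \eqref{rv}, together with
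\[
tV(a_ty)/a_t^2\to V_*y^{2-\al},\qquad y>0.
\]
As $a_t$ is continuous, $V$ is regularly varying with index $2-\al$.

By Potter's bound \cite[Theorem 1.5.6]{BGT}, $tV(a_ty)/a_t^2\ge cy^{2-\al/2}$ for $y\le1$ and small $t$. For real $|\lambda|\ge1$ it follows that
\[
-\operatorname{Re}\Psi_t(\lambda)\ge c\lambda^2\,tV(a_t/|\lambda|)/a_t^2\ge c|\lambda|^{\al/2}.
\]
For real $\lambda$ and $|\eta|\le2$, a direct computation gives $\operatorname{Re}\Psi_t(\lambda+i\eta)\le\Psi_t(i\eta)+e^{-2}\operatorname{Re}\Psi_t(\lambda)$. Hence
\begin{equation}\label{strip}
\operatorname{Re}\Psi_t(\lambda+i\eta)\le C-c|\lambda|^{\al/2}.
\end{equation}
Shifting the contour in the inversion formula to $\eta=\pm2$ proves the first bound in \eqref{gb}. The second then follows from \eqref{Gl}.

The characteristic function of $f_t$ is bounded by $Ce^{-c|\lambda|^{\al/2}}$ and converges pointwise to that of $\phi$. So $f_t\to\phi$ uniformly with all derivatives, and in $L_1$ by Scheff\'e's lemma.

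The set $\{\phi>0\}$ is either $\R$ or an open half-line \cite{Zol}. On it, $f_t'/\sqrt{f_t}\to\phi'/\sqrt\phi$ pointwise. In the interior of its complement, $f_t'/\sqrt{f_t}\to0$ by \eqref{Gl} with small $\delta$. Finally, $(f_t')^2/f_t\le((g_t')^2/g_t)*\pi_t$ by \eqref{CS}, and the right-hand side is uniformly bounded and tight. This gives convergence in $L_2$. \qed

\end{document}
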